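\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[skip=8pt]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ext}{{\wedge^{2}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}
\title{Sharp Rates for Finite Time Hyperbolic Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperbolic coordinates of order $k$ at a point consist of the direction most expanded by the $k$-th iterate of a map and its orthogonal complement. Under pointwise growth conditions along an orbit, which allow singularities and do not require dissipation, we find the \emph{optimal exponential rate} at which these coordinates and their derivatives of \emph{every order} converge, in \emph{every dimension}. In particular we determine, apart from a borderline case, exactly which growth rates force the $r$-th derivative to be bounded uniformly in time. For $r=1$ this gives a sharp form of the slow variation theorem of Luzzatto, Veconi and War. We show that the original hypotheses of that theorem are stronger than necessary in some ranges and insufficient in others.
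\end{abstract}

\section{Introduction}

\subsection{Hyperbolicity in Finite Time}
Most constructions of physical measures start from an invariant splitting of the tangent bundle into contracted and expanded directions. In a concrete family of maps such a splitting is rarely known in advance, because it depends on the whole orbit of each point. Benedicks and Carleson \cite{BC} overcame this difficulty for strongly dissipative H\'enon maps by working with the direction \emph{most contracted} by the $k$-th iterate, which depends on only $k$ steps of the orbit. Their construction led to the physical measures of \cite{BY}.

To serve as a substitute for a stable direction, this direction must settle down as $k$ increases, and its derivatives with respect to the base point must stay bounded. The question is how much growth along the orbit is needed for these two properties.

\subsection{Earlier Estimates}
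In the strongly dissipative setting the necessary estimates go back to \cite{BC,MV}. Wang and Young \cite[Section 2.1]{WY1} formulated them for products of $2\times2$ matrices whose determinants are at most $b\ll1$ and have correspondingly small derivatives. If the norms of the products are at least $\lambda^n$, the $j$-th derivatives of the angle between consecutive directions are bounded by expressions of the form $(Kb/\lambda^{2+j})^n$ for $j\le2$, with an unspecified constant $K$. See \cite{Tak} for third derivatives and \cite{WY2} for higher dimensions.

Without dissipation, Holland and Luzzatto \cite{HL} bounded the first derivative on surfaces under a summability condition. That condition is imposed on neighbourhoods of the point, and involves the inverse of the derivative and the norms along all intermediate orbit segments. H\"older estimates at tempered points of area-preserving maps can be found in \cite[Appendix B]{DD}.

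The closest work to ours is that of Luzzatto, Veconi and War \cite{LVW}. They introduced \emph{quasi-hyperbolicity}, a pointwise condition for surface maps which consists of exponential bounds along one orbit together with inequalities between the rates. They proved that the directions converge \cite[Theorem 2.4]{LVW}, and stated a uniform bound for the first derivative \cite[Theorem 2.5]{LVW}.

\subsection{Goals of this paper}
We keep the exponential bounds of \cite{LVW}, drop the restrictions on the determinant and co-eccentricity rates, and ask which restrictions are really needed. For each $r\ge0$ we give an explicit number $\rho_r$ with the following properties. If $\rho_r<1$, the $r$-th derivatives converge at rate $\rho_r$, and no smaller rate is valid for the whole class. If $r\geq1$ and $\rho_r>1$, they admit no uniform bound. In the notation of \cite{LVW}, the condition $\rho_1<1$ reads
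\begin{equation}\label{eq:threshold}
b<\frac{\lambda^2}{\tG}\quand \min\Big\{c,\frac b{\lambda^2}\Big\}<\frac{\lambda^2}{\Gamma^3\tG^3},
\end{equation}
whereas condition (I) of \cite{LVW} is $b<\lambda^2/\tG$ and $c<\lambda^3/(\Gamma^3\tG^3)$.

When $\lambda\le1$, condition \eqref{eq:threshold} is strictly weaker than (I). When $\lambda>1$, condition (I) is in general not enough, and we give a quadratic map for which \cite[Theorem 2.5]{LVW} fails as stated. We prove the inequality of that theorem, with different constants, under \eqref{eq:threshold}. To our knowledge the rates $\rho_r$ for $r\ge1$ and their optimality are new, even for first derivatives on surfaces.

\section{Definitions and Statements of Results}

\subsection{Hyperbolic Coordinates}
Let $\mathcal M$ be $\R^d$ or a compact Riemannian manifold of dimension $d\ge2$. Let $\Phi:\mathcal M\to\mathcal M$ be a map and let $\xi_j=\Phi^j(\xi_0)$. Regularity of $\Phi$ will be required only near the points $\xi_j$, and $\Phi$ need not be invertible. We write $\Phi_j$ for the expression of $\Phi$ in normal coordinates at $\xi_j$ and $\xi_{j+1}$, so that $\Phi_j(0)=0$, and put
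\[
A_j=D\Phi_j(0),\qquad M_{j,i}=A_{j-1}\cdots A_i,\qquad M_{i,i}=I,\qquad M_j=M_{j,0}.
\]
The norm of the second exterior power $\ext A$ is the product of the two largest singular values of $A$; for $d=2$ it is $|\det A|$. We let
\[
\sigma_j=\|M_j\|,\qquad w_j=\|\ext M_j\|,\qquad C_j=w_j/\sigma_j^2 .
\]
Thus $C_j$ is the ratio of the second singular value of $M_j$ to the first. For $d=2$ it is the \emph{co-eccentricity} of \cite{LVW}.

\begin{definition}
If $C_k<1$, let $f^{(k)}$ be a unit vector most expanded by $M_k$, and let $E^{(k)}$ be its orthogonal complement. The splitting $\R f^{(k)}\oplus E^{(k)}$ gives the \emph{hyperbolic coordinates} of order $k$. We denote by $P^{(k)}$ the orthogonal projection onto $\R f^{(k)}$.
\end{definition}

These objects are also defined near $\xi_0$. To differentiate them, let $H_j(z)$ be the positive square root of the metric tensor in normal coordinates at $\xi_j$. Then $H_j(0)=I$, $DH_j(0)=0$, and the derivatives of $H_j$ at $0$ of any given order are bounded independently of $j$. In $\R^d$ we simply have $H_j\equiv I$. Put
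\[
z_0=z,\qquad z_{j+1}=\Phi_j(z_j),\qquad A_j(z)=D\Phi_j(z_j),\qquad M_j(z)=A_{j-1}(z)\cdots A_0(z).
\]
In the orthonormal frames given by the columns of $H_j^{-1}$, the derivative of $\Phi^k$ at $z$ is
\begin{equation}\label{eq:hatM}
\widehat M_k(z)=H_k(z_k)M_k(z)H_0(z)^{-1}.
\end{equation}
We regard $P^{(k)}(z)$ as the spectral projection of $\widehat M_k(z)^T\widehat M_k(z)$ for its largest eigenvalue, and write $D^rP^{(k)}$ for its $r$-th derivative at $z=0$.

For $d=2$, the line $E^{(k)}$ is spanned by the most contracted unit vector $e^{(k)}$. In that case $\|P^{(k)}-P^{(i)}\|$ is the sine of the angle between $e^{(k)}$ and $e^{(i)}$, and $\|DP^{(k)}\|=\|De^{(k)}\|$.

\subsection{Admissible Orbits}
We fix a set of positive \emph{rates} $\mathfrak C=\{\lambda,\Gamma,\Lambda,\tG,b,c\}$ and two \emph{prefactors} $B,L\ge1$, with
\[
\Gamma\ge\max\{1,\lambda\},\qquad \Lambda,\tG\ge1,\qquad Bc<1 .
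\]
We exclude the degenerate case $\lambda=\Gamma=\Lambda=\tG=1$.

\begin{definition}\label{def:adm}
Let $r\ge0$. The point $\xi_0$ is \emph{$r$-admissible up to time $k$} if $\Phi$ is $C^{r+1}$ near $\xi_0,\dots,\xi_{k-1}$ and
\begin{equation}\label{eq:H1}
L^{-1}\lambda^j\le\sigma_j\le L\Gamma^j,\qquad C_j\le Bc^j
\end{equation}
for $1\le j\le k$, while
\begin{equation}\label{eq:H2}
\|A_j\|\le L\Lambda^j,\qquad \|\ext A_j\|\le b,\qquad \|D^m\Phi_j(0)\|\le L\tG^{(m-1)j}
\end{equation}
for $0\le j<k$ and $2\le m\le r+1$.
\end{definition}

Notice that \eqref{eq:H1} also holds for $j=0$.

\begin{remark}
For $d=2$, $r=1$ and $\Lambda=\tG$, these are the growth conditions of \cite[Definition 2.3]{LVW}, with the prefactors merged and without the further conditions (I) and (II). Maps with bounded derivatives correspond to $\Lambda=\tG=1$.
\end{remark}

\subsubsection{Auxiliary Constants}
We let
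\[
\mu=\min\Big\{\frac b\lambda,\ c\Gamma,\ \sqrt{bc}\Big\},\qquad \beta=\frac b{\lambda^2},\qquad \kappa=\frac{\Lambda\tG\Gamma^3}{\lambda^2}>1,
\]
and define
\begin{equation}\label{eq:rho}
\rho_0=\frac{\Lambda\mu}{\lambda},\qquad
\rho_r=\Lambda\kappa^{r-1}\max\big\{\beta,\ \kappa\min\{c,\beta\}\big\}\quad(r\ge1).
\end{equation}
Then $\rho_0\le\Lambda\beta\le\rho_1<\rho_2<\cdots$. Throughout, $K$ denotes a positive constant which may change from line to line. It depends only on $\mathfrak C$, $B$, $L$, $r$ and $\mathcal M$, and never on $\Phi$, $\xi_0$ or the time.

\subsection{Statement of Results}

\subsubsection{Convergence of hyperbolic coordinates}

\begin{theorem}\label{thm:zero}
Suppose $\rho_0<1$. If $\xi_0$ is $0$-admissible up to time $k$, then for $1\le i\le k$,
\[
\|P^{(k)}-P^{(i)}\|\le\frac{BL^3}{\lambda(1-\rho_0)}\,\rho_0^{\,i}.
\]
\end{theorem}

\begin{remark}
For $\Lambda=\tG$ we have $\rho_0\le\Gamma\tG c/\lambda$, which is the rate obtained under condition (I) in \cite[Theorem 2.4]{LVW}. We also have $\rho_0\le\Lambda b/\lambda^2$, which is the type of rate found in \cite{BC,WY1}. Theorem \ref{thm:zero} is an elementary refinement of those estimates.
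\end{remark}

\subsubsection{Derivatives of hyperbolic coordinates}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $r\ge1$ and suppose $\rho_r<1$. If $\xi_0$ is $r$-admissible up to time $k$, then for $1\le i\le k$,
\[
\|D^rP^{(k)}\|\le K\quand \|D^rP^{(k)}-D^rP^{(i)}\|\le K\rho_r^{\,i},
\]
except that the last bound is replaced by $Ki\rho_r^{\,i}$ when $\beta=c\kappa$.
\end{theorem}

For the first derivative we can also show how the bound improves with the co-eccentricity. Let
\[
\tau=\sup\big\{|D^2\Phi_0(0)(v,e)| : |v|=|e|=1,\ e\in E^{(1)}\big\}.
\]
For $d=2$ this is $\|D^2\Phi_{\xi_0}(e^{(1)},\cdot)\|$.

\begin{theorem}\label{thm:slow}
Suppose $\rho_1<1$. There are constants $K_1,K_2$, depending only on $\mathfrak C$, $B$, $L$ and $\mathcal M$, with the following property. If $0<c'\le c$ and $\xi_0$ is $1$-admissible up to time $k$ with $c'$ in place of $c$, then
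\[
\|DP^{(k)}\|\le K_1\tau+K_2c'.
\]
\end{theorem}

\begin{remark}
If $\lambda=\Gamma$, $\Lambda=\tG=1$ and $c=\beta$, then $\rho_r=c\Gamma^r$, and $\rho_r<1$ is the familiar bunching condition of the $C^r$ section theorem \cite{HPS}. In general each further derivative costs $\kappa=\Gamma\cdot\Lambda\tG(\Gamma/\lambda)^2$, and the second factor is the price of singularities and irregular growth. For an area-preserving surface map with bounded derivatives, $\rho_1<1$ holds whenever $\Gamma^3<\lambda^4$.
\end{remark}

\begin{remark}\label{rem:II}
Condition (II) of \cite{LVW} assumes in addition, for $d=2$, that $|\det A_j|/\|A_j\|^2\ge\widetilde B\tilde c^{\,j}$ with $\tilde c\le1$. This gives $\|A_j\|^2\le b\widetilde B^{-1}\tilde c^{-j}$, so we may take $\Lambda=\tilde c^{-1/2}$. Theorems \ref{thm:main} (for $r=1$) and \ref{thm:slow} then apply as soon as
\[
b<\lambda^2\tilde c^{1/2}\quand c<\lambda^2\tilde c/(\Gamma^3\tG).
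\]
These inequalities replace $b<\lambda^2\tilde c$ and $c<\lambda^2\tilde c^2/(\Gamma^2\tG)$ in (II).
\end{remark}

\subsubsection{Optimality}

\begin{theorem}\label{thm:sharp}
Fix the rates $\mathfrak C$, let $B=1$ and $\mathcal M=\R^d$, and let $r\ge0$. In each of the following cases there is a prefactor $L$ for which there exist arbitrarily large times $i<k$, and smooth maps with a point $r$-admissible up to time $k$, with the stated property.
\begin{enumerate}
\item[(a)] If $0<\rho<\rho_r\le1$, then $\|D^rP^{(k)}-D^rP^{(i)}\|\ge\rho^i$.
\item[(b)] If $r\ge1$ and $\rho_r>1$, then $\|D^rP^{(k)}\|\ge\rho^i$, for a fixed $\rho>1$.
\item[(c)] If $r=0$ and $\rho_0\ge1$, then $\|P^{(k)}-P^{(i)}\|\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (a), $L$ may depend on $\rho$. Thus $\rho_r$ is optimal among rates that depend only on $\mathfrak C$, which is the kind of statement considered in \cite{LVW}. For a bound whose rate depends on $L$, see Remark \ref{rem:WY}. We do not decide boundedness when $r\ge1$ and $\rho_r=1$, and we do not claim optimality within the smaller class of Remark \ref{rem:II}.
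\end{remark}

Theorem \ref{thm:sharp} shows that conditions (I) and (II) of \cite{LVW} cannot suffice in general. This can already be seen at a fixed point.

\begin{proposition}\label{prop:counter}
Let $\Phi(x,y)=(4x+xy,\,2y)$. The origin is quasi-hyperbolic in the sense of \cite{LVW}, of both types (I) and (II), for all times and with constants independent of the time. However,
\[
|\partial_xe^{(k)}(0)|=\frac{4^{k-1}}{2^k+1}\longrightarrow\infty .
\]
\end{proposition}

\begin{remark}
The discrepancy comes from the chain rule. In \cite[Section 5]{LVW}, the term $\partial_\varsigma(D\Phi_{\xi_i})$ arises as a derivative with respect to $\xi_0$, so it equals $D^2\Phi_{\xi_i}(D\Phi^i_{\xi_0}\partial_\varsigma,\cdot)$. In \cite[Section 6]{LVW} it is bounded by $\|D^2\Phi_{\xi_i}\|$, which omits a factor $\sigma_i$. The convergence theorem of \cite{LVW} is not affected by this.
\end{remark}

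\subsection{Overview of the Proof}
In Section \ref{sec:conv} we show that $P^{(n+1)}-P^{(n)}$ can be written as a linear expression in $\ext M_n$, and deduce Theorem \ref{thm:zero}. In Section \ref{sec:apriori} we replace the maps by their Taylor polynomials and extend this identity to a complex ball of radius comparable to a number $1/R_n$. Cauchy's estimates then bound derivatives of all orders at once. In Section \ref{sec:adm} we estimate $R_n$, and its product with $w_n$, and prove Theorems \ref{thm:main} and \ref{thm:slow}. Section \ref{sec:examples} contains the examples.

Comparing consecutive singular directions is a standard device, both in \cite{BC} and in proofs of Oseledets' theorem \cite{Rag,Rue}. The persistence of growth on exponentially small balls is also familiar from \cite{BC,MV,WY1}, and a sum like the one defining $R_n$ appears in \cite{HL}. What is needed here is to carry out these steps with no exponential loss.

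\section{Convergence of Hyperbolic Coordinates}\label{sec:conv}

\subsection{\emph{A priori} identity}
We state the identity for complex matrices. The symbol $T$ denotes transposition \emph{without} conjugation, and norms are the usual Hermitian ones. For $\omega\in\ext\C^d$, let $[\omega]$ be the antisymmetric matrix defined by linearity from $[u\wedge v]=vu^T-uv^T$.

\begin{lemma}\label{lem:identity}
Let $M,A$ be complex $d\times d$ matrices and $M'=AM$. Suppose that
\[
M^TMf=\nu f,\qquad M'^TM'f'=\nu'f',\qquad f^Tf=f'^Tf'=1,\qquad \nu\nu'\ne0 .
\]
Then
\begin{align}
f\wedge f'&=\frac1{\nu\nu'}(\ext M)^T\big(Mf\wedge A^TM'f'\big),\label{eq:wedge}\\
f'f'^T-ff^T&=[f\wedge f']\,ff'^T-ff'^T\,[f\wedge f'].\label{eq:proj}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:wedge}, take the exterior product of $\nu f=M^T(Mf)$ and $\nu'f'=M^T(A^TM'f')$. For \eqref{eq:proj}, put $a=f^Tf'$. Then $[f\wedge f']ff'^T=f'f'^T-aff'^T$ and $ff'^T[f\wedge f']=ff^T-aff'^T$.
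\end{proof}

\subsection{Convergence for admissible points}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $1\le n<k$. Apply \eqref{eq:wedge} to $M_n$, $A_n$, $f^{(n)}$ and $f^{(n+1)}$, with $\nu=\sigma_n^2$ and $\nu'=\sigma_{n+1}^2$. This gives
\[
\|P^{(n+1)}-P^{(n)}\|=|f^{(n)}\wedge f^{(n+1)}|\le\frac{\|A_n\|}{\sigma_{n+1}}\cdot\frac{w_n}{\sigma_n}.
\]
Since $w_n\le b^n$, we have the three bounds
\[
\frac{w_n}{\sigma_n}\le L\Big(\frac b\lambda\Big)^n,\qquad
\frac{w_n}{\sigma_n}=C_n\sigma_n\le BL(c\Gamma)^n,\qquad
\frac{w_n}{\sigma_n}=\sqrt{w_nC_n}\le\sqrt B\,(bc)^{n/2}.
\]
Hence $w_n/\sigma_n\le BL\mu^n$, and $\|P^{(n+1)}-P^{(n)}\|\le BL^3\lambda^{-1}\rho_0^n$. Now sum over $i\le n<k$.
\end{proof}

\section{Slow Variation: A Priori Bounds}\label{sec:apriori}

In this section $r\ge1$ and $\xi_0$ is $r$-admissible up to time $k$. We make no assumption on $\rho_r$. For $0\le n<k$ define
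\begin{align}
g_n&=\frac{\Lambda^n}{\sigma_n\sigma_{n+1}},\qquad\qquad
V_n=\sum_{i=0}^{n-1}b^{n-i}(\Lambda\tG\Gamma)^iw_i,\label{eq:gV}\\
R_n&=\sum_{i=0}^n(\Lambda\tG\Gamma)^i+\max_{1\le j\le n+1}\frac1{\sigma_j}\sum_{i=0}^{j-1}\tG^i\sigma_i^2\|M_{j,i+1}\|.\label{eq:R}
\end{align}
We also write $W_n(z)=\ext M_n(z)$.

\begin{proposition}\label{prop:apriori}
We have $\|D^rP^{(1)}\|\le K$, and for $1\le n<k$,
\begin{align}
\|D^rP^{(n+1)}-D^rP^{(n)}\|&\le KR_n^{r-1}g_n\,(R_nw_n+V_n),\label{eq:apr}\\
\|DP^{(n+1)}-DP^{(n)}\|&\le Kg_n\big(R_nw_n+\|DW_n(0)\|\big).\label{eq:ap1}
\end{align}
\end{proposition}

By \eqref{eq:hatM}, the $r$-jets of the projections at $0$ depend only on the $(r+1)$-jets of the $\Phi_j$ and the $r$-jets of the $H_j$. We may therefore replace $\Phi_j$ and $H_j$ by their Taylor polynomials of degrees $r+1$ and $r$, and allow $z\in\C^d$. Then \eqref{eq:H2} gives
\begin{equation}\label{eq:taylor}
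\|D\Phi_j(\zeta)-A_j\|\le K\tG^j|\zeta|\qquad\text{for }\zeta\in\C^d\text{ with }\tG^j|\zeta|\le1 .
\end{equation}
Fix $0\le n<k$ and let
\[
U_n=\{z\in\C^d:|z|<\varepsilon/R_n\}.
\]
Here $\varepsilon\in(0,1)$ is a small constant with the same dependence as $K$. The constants $K$ in the next three lemmas do not depend on $\varepsilon$.

\begin{lemma}\label{lem:norm}
If $\varepsilon$ is small enough, then for $z\in U_n$, $0\le j\le n+1$ and $0\le i\le n$,
\[
\|M_j(z)-M_j\|\le K\varepsilon\sigma_j,\qquad |z_j|\le2\sigma_j|z|,\qquad \|A_i(z)-A_i\|\le K\tG^i\sigma_i|z| .
\]
\end{lemma}

\begin{proof}
We show by induction on $j$ that $\|M_j(z)\|\le2\sigma_j$ on $U_n$. This is clear for $j=0$. Suppose it holds for all $i<j$, where $j\le n+1$.

The map $z\mapsto z_i$ vanishes at $0$ and has derivative $M_i(z)$, so $|z_i|\le2\sigma_i|z|$ on the ball $U_n$. As $R_n\ge(\tG\Gamma)^i$, we get $\tG^i|z_i|\le2L\varepsilon\le1$. Then \eqref{eq:taylor} yields $\|A_i(z)-A_i\|\le K\tG^i\sigma_i|z|$. The telescoping identity
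\[
M_j(z)-M_j=\sum_{i=0}^{j-1}M_{j,i+1}\big(A_i(z)-A_i\big)M_i(z)
\]
and the definition \eqref{eq:R} now give
\[
\|M_j(z)-M_j\|\le K|z|\sum_{i=0}^{j-1}\tG^i\sigma_i^2\|M_{j,i+1}\|\le KR_n|z|\sigma_j\le K\varepsilon\sigma_j .
\]
This $K$ does not depend on $j$, so choosing $K\varepsilon\le1$ closes the induction. The three estimates follow from the same argument.
\end{proof}

\begin{lemma}\label{lem:area}
For $z\in U_n$ we have $\|A_n(z)\|\le K\Lambda^n$ and
\begin{equation}\label{eq:Wtel}
W_n(z)-W_n(0)=\sum_{i=0}^{n-1}\ext\big(A_{n-1}(z)\cdots A_{i+1}(z)\big)\big(\ext A_i(z)-\ext A_i\big)W_i(0),
\end{equation}
where the $i$-th term has norm at most $K|z|\,b^{n-i}(\Lambda\tG\Gamma)^iw_i$. In particular,
\[
\|W_n(z)\|\le w_n+K|z|V_n .
\]
\end{lemma}

\begin{proof}
For $i\le n$, Lemma \ref{lem:norm} gives $\|A_i(z)-A_i\|\le K(\tG\Gamma)^i|z|\le K$. Hence $\|A_i(z)\|\le K\Lambda^i$, and since $\ext A$ is quadratic in $A$,
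\[
\|\ext A_i(z)-\ext A_i\|\le K(\Lambda\tG\Gamma)^i|z| .
\]
It follows that
\[
\prod_{m=i+1}^{n-1}\|\ext A_m(z)\|\le b^{n-i-1}\exp\Big(\frac Kb|z|\sum_{m\le n}(\Lambda\tG\Gamma)^m\Big)\le Kb^{n-i},
\]
because the sum is at most $R_n$. Identity \eqref{eq:Wtel} is again a telescoping sum, and the last two displays bound its terms.
\end{proof}

\begin{lemma}\label{lem:holo}
If $\varepsilon$ is small enough, then for $1\le j\le n+1$ the projection $P^{(j)}$ extends holomorphically to $U_n$, with norm at most $K$. If $n\ge1$, there is a holomorphic family of linear maps $\mathcal L_n(z)$ on $U_n$ such that
\[
P^{(n+1)}(z)-P^{(n)}(z)=\mathcal L_n(z)\big(W_n(z)\big)\quand\|\mathcal L_n(z)\|\le Kg_n .
\]
\end{lemma}

\begin{proof}
For $0\le j\le n+1$, Lemma \ref{lem:norm} and $R_n\ge\Gamma^n$ give $|z_j|\le2L\Gamma\varepsilon$. Hence $\|H_j(z_j)-I\|\le K\varepsilon$, and so $\|\widehat M_j(z)-M_j\|\le K\varepsilon\sigma_j$.

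Let $j\ge1$. The complex symmetric matrix $S(z)=\sigma_j^{-2}\widehat M_j(z)^T\widehat M_j(z)$ is within $K\varepsilon$ of the real symmetric matrix $S(0)$. The latter has the simple eigenvalue $1$, and its other eigenvalues lie in $[0,q^2]$, where $q=Bc<1$. On the circle $|\zeta-1|=(1-q^2)/2$, the resolvent of $S(0)$ therefore has norm at most $2/(1-q^2)$. For small $\varepsilon$, a Neumann series shows that
\[
P^{(j)}(z)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-1|=(1-q^2)/2}(\zeta-S(z))^{-1}\,d\zeta
\]
is holomorphic on $U_n$ and within $K\varepsilon$ of $P^{(j)}(0)$. It is a symmetric projection of rank one, and for real $z$ it is the projection defined earlier.

Put
\[
f_j(z)=\frac{P^{(j)}(z)f^{(j)}}{\big((f^{(j)})^TP^{(j)}(z)f^{(j)}\big)^{1/2}},
\]
where $f^{(j)}$ is the fixed vector at $\xi_0$. Then $f_j$ is holomorphic and bounded by $K$, with $f_j^Tf_j=1$ and $P^{(j)}=f_jf_j^T$. It is an eigenvector of $\widehat M_j^T\widehat M_j$, with a holomorphic eigenvalue satisfying $|\nu_j(z)|\ge\sigma_j^2/2$.

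Now let $n\ge1$. We have $\widehat M_{n+1}=\widehat A_n\widehat M_n$, where $\widehat A_n=H_{n+1}(z_{n+1})A_n(z)H_n(z_n)^{-1}$ has norm at most $K\Lambda^n$. For a linear map $W$ of $\ext\C^d$, set
\[
\omega(W)=\frac1{\nu_n\nu_{n+1}}\Big(\ext H_n(z_n)\,W\,\ext H_0(z)^{-1}\Big)^T\big(\widehat M_nf_n\wedge\widehat A_n^T\widehat M_{n+1}f_{n+1}\big)
\]
and
\[
\mathcal L_n(z)(W)=[\omega(W)]\,f_nf_{n+1}^T-f_nf_{n+1}^T\,[\omega(W)].
\]
Lemma \ref{lem:identity} gives the required identity, and
\[
\|\mathcal L_n(z)\|\le K\frac{\sigma_n\Lambda^n\sigma_{n+1}}{\sigma_n^2\sigma_{n+1}^2}=Kg_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
We now fix $\varepsilon$. By Cauchy's estimates, a holomorphic function bounded by $N$ on $U_n$ has $r$-th derivative at $0$ of norm at most $KNR_n^r$. As $R_0=1+1/\sigma_1\le K$, Lemma \ref{lem:holo} with $n=0$ gives the bound for $P^{(1)}$.

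For $n\ge1$, Lemmas \ref{lem:area} and \ref{lem:holo} bound $P^{(n+1)}-P^{(n)}$ on $U_n$ by $Kg_n(w_n+V_n/R_n)$. This gives \eqref{eq:apr}. Finally, \eqref{eq:ap1} follows from the product rule applied to $\mathcal L_n(z)(W_n(z))$, since $\|D\mathcal L_n(0)\|\le Kg_nR_n$.
\end{proof}

\begin{remark}\label{rem:WY}
Suppose $\Lambda=\tG=1$ and put $N=\max\{L,\Gamma^2\}$. The crude bound $\|M_{j,i+1}\|\le L^{j-i-1}$ gives $R_n\le K(n+1)(N/\lambda)^n$. Since $w_n\le b^n$ and $V_n\le b^nR_n$, the right side of \eqref{eq:apr} is at most
\[
K(n+1)^r\big(N^rb/\lambda^{2+r}\big)^n .
\]
For derivatives in the base point, this recovers estimates of the form in \cite{WY1}. It does so for all $r$ and $d$, without assuming that the determinant or its derivatives are small.
\end{remark}

\section{Slow Variation for Admissible Points}\label{sec:adm}

We keep the assumptions and notation of Section \ref{sec:apriori}. By \eqref{eq:H1},
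\begin{equation}\label{eq:g}
K^{-1}(\Lambda/\Gamma^2)^m\le g_m\le K(\Lambda/\lambda^2)^m\qquad(0\le m<k).
\end{equation}

\subsection{Estimates for $R_n$}
Definition \ref{def:adm} gives growth bounds only for orbit segments that start at time $0$. The next lemma controls the other segments.

\begin{lemma}\label{lem:segment}
For $0\le i\le j\le k$,
\[
\frac{\|M_{j,i}\|}{\sigma_j}\le\frac1{\sigma_i}+L\sigma_i\sum_{m=i}^{j-1}b^{m-i}g_m .
\]
\end{lemma}

\begin{proof}
Let $u$ be a unit vector and $u_m=M_{m,i}u$. Given $i\le m<j$, choose a unit vector $f$ with $|M_mf|=\sigma_m$, and write $u_m=tM_mf+y$ with $y\perp M_mf$. Then $|t|\le|u_m|/\sigma_m$ and
\[
|y|=\frac{|u_m\wedge M_mf|}{\sigma_m}=\frac{|\ext M_{m,i}(u\wedge M_if)|}{\sigma_m}\le\frac{b^{m-i}\sigma_i}{\sigma_m}.
\]
Since $u_{m+1}=tM_{m+1}f+A_my$, we obtain
\[
\frac{|u_{m+1}|}{\sigma_{m+1}}\le\frac{|u_m|}{\sigma_m}+L\sigma_ib^{m-i}g_m .
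\]
Summing over $m$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:radius}
For $0\le n<k$,
\begin{equation}\label{eq:Rbound}
R_n\le K\sum_{0\le i\le m\le n}(\tG\Gamma^3)^ib^{m-i}g_m .
\end{equation}
If $\Lambda\beta<1$, then $R_n\le K\kappa^n$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, the terms with $m=i$ dominate the first sum in \eqref{eq:R}, up to a constant. For the second sum, notice that $1/\sigma_{i+1}\le\sigma_ig_i$. Lemma \ref{lem:segment} then gives, for $i<j\le n+1$,
\[
\frac{\|M_{j,i+1}\|}{\sigma_j}\le\sigma_ig_i+L\sigma_{i+1}\sum_{m=i+1}^{j-1}b^{m-i-1}g_m\le K\Gamma^i\sum_{m=i}^{n}b^{m-i}g_m .
\]
Multiplying by $\tG^i\sigma_i^2\le K(\tG\Gamma^2)^i$ and summing over $i$ proves \eqref{eq:Rbound}.

By \eqref{eq:g}, the general term in \eqref{eq:Rbound} is at most $K\kappa^i(\Lambda\beta)^{m-i}$. The last claim follows because $\Lambda\beta<1<\kappa$.
\end{proof}

\subsection{Estimates using the co-eccentricity}
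Bounding $R_n$ and $g_nw_n$ separately would lose a factor $(\Gamma/\lambda)^n$ in some cases. However, a term of \eqref{eq:Rbound} is large when $\sigma_m$ or $\sigma_{m+1}$ is small, and the co-eccentricity bound at that time then makes $w_n$ small. We therefore estimate the product directly.

\begin{lemma}\label{lem:joint}
Suppose $\Lambda\beta<1$, and suppose that $C_j\le B(c')^j$ for $j\le k$, where $0<c'\le\min\{c,\beta\}$. Put
\[
c_i=(c')^{\max\{i,1\}}\quand X_n=\Lambda^n\sum_{i=0}^n\beta^{n-i}\kappa^ic_i .
\]
Then for $1\le n<k$, with $K$ independent of $c'$,
\[
g_nR_nw_n\le KX_n\quand g_n(V_n-b^n)\le KX_n .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:ggw}
g_mg_nw_n\le K\Lambda^mc_m\,b^{n-m}(\Lambda/\lambda^2)^n\qquad(0\le m\le n).
\end{equation}
For $m=n$, the left side is $\Lambda^{2n}C_n/\sigma_{n+1}^2$, and the claim follows from \eqref{eq:H1}. For $m<n$ it suffices, by \eqref{eq:g}, to show that $g_mw_n\le K\Lambda^mc_mb^{n-m}$. If $m=0$, then
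\[
g_0w_n\le b^{n-1}w_1/\sigma_1=b^{n-1}C_1\sigma_1\le Kc'b^n .
\]
If $1\le m<n$, multiply the inequalities $w_n\le b^{n-m}w_m$ and $w_n\le b^{n-m-1}w_{m+1}$ and take the square root. This gives
\[
w_n\le b^{n-m-1/2}\sqrt{C_mC_{m+1}}\,\sigma_m\sigma_{m+1}\le Kb^{n-m}(c')^m\sigma_m\sigma_{m+1},
\]
which completes the proof of \eqref{eq:ggw}.

Since $\Lambda c'\le\Lambda\beta<1$, we have $\sum_{m\ge i}\Lambda^mc_m\le K\Lambda^ic_i$ for all $i\ge0$. Combining this with \eqref{eq:Rbound} and \eqref{eq:ggw}, we get
\[
g_nR_nw_n\le K\Big(\frac\Lambda{\lambda^2}\Big)^n\sum_{i=0}^n(\Lambda\tG\Gamma^3)^ib^{n-i}c_i=KX_n .
\]
Finally, $b^n$ is the term $i=0$ of $V_n$. For $i\ge1$ we have $w_i\le K\Gamma^{2i}c_i$, so $g_n(V_n-b^n)$ is bounded by the same expression.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
As $\rho_r<1$, we have $\Lambda\beta<1$, and so $R_n\le K\kappa^n$. Let $1\le n<k$.

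Suppose first that $c\ge\beta$, so that $\rho_r=\Lambda\beta\kappa^r$. Since $w_i\le b^i$, we have $R_nw_n+V_n\le2b^nR_n$. Then \eqref{eq:apr} and \eqref{eq:g} give
\[
\|D^rP^{(n+1)}-D^rP^{(n)}\|\le K(\Lambda\beta)^nR_n^r\le K\rho_r^n .
\]

Suppose next that $c<\beta$, so that $\rho_r=\Lambda\kappa^{r-1}\max\{\beta,c\kappa\}$. We use \eqref{eq:apr}, Lemma \ref{lem:joint} with $c'=c$, and the bound $g_nb^n\le K(\Lambda\beta)^n$. These give
\[
\|D^rP^{(n+1)}-D^rP^{(n)}\|\le K(\Lambda\kappa^{r-1})^n\sum_{i=0}^n\beta^{n-i}(c\kappa)^i .
\]
This is at most $K\rho_r^n$ if $\beta\ne c\kappa$, and at most $Kn\rho_r^n$ if $\beta=c\kappa$.

Summing over $n$ gives the convergence estimate. Together with $\|D^rP^{(1)}\|\le K$, it also gives the uniform bound. \qed

\subsection{Proof of Theorem \ref{thm:slow}}
The point is also admissible with the rate $c$, so all previous estimates hold with constants independent of $c'$. If $c'>\beta$, Theorem \ref{thm:main} gives $\|DP^{(k)}\|\le K\le(K/\beta)c'$. We may therefore assume $c'\le\min\{c,\beta\}$.

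We begin with the first iterate. Let $f=f^{(1)}$, and complete it to an orthonormal basis of eigenvectors of $A_0^TA_0$. The added vectors $e$ lie in $E^{(1)}$. For a unit vector $v$, put $\dot A=D^2\Phi_0(0)(v,\cdot)$. Then
\[
|A_0e|\le C_1\sigma_1\le Kc',\qquad|\dot Ae|\le\tau,\qquad\|A_0\|,\|\dot A\|\le L .
\]
Since $DH_j(0)=0$, the derivative of $\widehat M_1$ in the direction $v$ is $\dot A$. Differentiating the eigenvector equation gives
\[
\langle e,\dot f\rangle=\frac{\langle\dot Ae,A_0f\rangle+\langle A_0e,\dot Af\rangle}{\sigma_1^2-|A_0e|^2}.
\]
The denominator is at least $(1-B^2c^2)\sigma_1^2$, so $\|DP^{(1)}\|\le K(\tau+c')$.

The associated basis of $\ext\R^d$ consists of vectors $u\wedge e$ with $e\in E^{(1)}$. The derivative of $\ext A_0(z)(u\wedge e)$ in the direction $v$ is $\dot Au\wedge A_0e+A_0u\wedge\dot Ae$. Hence the derivative of $\ext A_0(z)$ at $0$ also has norm at most $K(\tau+c')$. We use this for the term $i=0$ of \eqref{eq:Wtel}, and Lemma \ref{lem:area} for the other terms, to obtain
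\[
\|DW_n(0)\|\le Kb^n(\tau+c')+K(V_n-b^n).
\]
By \eqref{eq:ap1} and Lemma \ref{lem:joint},
\[
\|DP^{(n+1)}-DP^{(n)}\|\le K(\Lambda\beta)^n(\tau+c')+KX_n .
\]
Both $\Lambda\beta$ and $\Lambda\kappa c'$ are at most $\rho_1<1$, so
\[
\sum_{n\ge0}X_n=\frac{1}{1-\Lambda\beta}\sum_{i\ge0}(\Lambda\kappa)^ic_i\le\frac{c'}{1-\rho_1}\Big(1+\frac{\Lambda\kappa}{1-\rho_1}\Big).
\]
Summing over $n$ completes the proof. \qed

\section{Optimality of the Rates}\label{sec:examples}

It is enough to specify the local maps $\Phi_j$. Indeed, taking $\xi_j=(j,0,\dots,0)$ and using cut-off functions, we obtain a smooth map with $\Phi(\xi_j+z)=\xi_{j+1}+\Phi_j(z)$ for small $z$ and $j<k$.

It is also enough to treat $d=2$. For $d>2$, multiply the additional coordinates at step $j$ by the smallest singular value of $A_j$. This changes none of the quantities in Definition \ref{def:adm}, and replaces $P^{(j)}$ by $P^{(j)}\oplus0$ near the origin.

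For a real symmetric $2\times2$ matrix $S$ with distinct eigenvalues, the off-diagonal entry of the projection onto the top eigenvector is
\begin{equation}\label{eq:offdiag}
p=\frac{S_{12}}{\sqrt{(S_{11}-S_{22})^2+4S_{12}^2}} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp} for $r=0$}
Let $t$ be the point of $[\lambda,\Gamma]$ nearest to $\sqrt{b/c}$. Then $\mu=\min\{b/t,ct\}$. Given $i$, put $k=i+1$ and $\vartheta=\min\{\rho_0^i,1\}$, and take the linear maps
\[
A_j=\diag(t,\mu)\quad(j<i),\qquad
A_i=\begin{pmatrix}(\lambda/t)^i&\vartheta(\lambda/\mu)^i\\0&\eta\end{pmatrix}.
\]
The upper entries of $A_i$ are at most $\Lambda^i$, and
\[
M_{i+1}=\lambda^i\begin{pmatrix}1&\vartheta\\0&\eta(\mu/\lambda)^i\end{pmatrix}.
\]
If $\eta>0$ is small enough, depending on $i$, the point is admissible up to time $k$, with $B=1$ and with $L$ independent of $i$. As $\eta\to0$, the norm $\|P^{(i+1)}-P^{(i)}\|$ tends to $\vartheta/\sqrt{1+\vartheta^2}$, so it exceeds $\vartheta/2$ for small $\eta$. This proves (c), and also (a) for $r=0$. \qed

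\subsection{Proof of Theorem \ref{thm:sharp} for $r\ge1$}
We may assume $\rho_r<\kappa^r$. In case (a) this is automatic. In case (b) we decrease $b$, which only shrinks the admissible class, until $1<\rho_r<\kappa^r$, and then choose $\rho\in(1,\rho_r)$. Setting $\gamma=\min\{c,\beta\}$, we then have
\begin{equation}\label{eq:small}
\Lambda\gamma<1\quand\Lambda\beta<\kappa .
\end{equation}
In the example, the norm first grows at the maximal rate $\Gamma$. A nonlinear step then bends the horizontal axis. Next the norm falls to its minimal allowed value with no loss of area, which magnifies the bending. A final shear makes the effect visible in $P^{(k)}$.

\subsubsection{Construction}
Fix small constants $\epsilon>0$ and $0<\eta\le\min\{b,c\}$. For large $i$, let
\[
m=\lceil\epsilon i\rceil,\qquad n=i+1+m,\qquad k=n+1,\qquad
\delta=\frac b\Gamma\Big(\frac\gamma\beta\Big)^n,\qquad
\alpha=\lambda\Big(\frac\lambda\Gamma\Big)^{(i+1)/m}.
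\]
Thus $\Gamma^{i+1}\alpha^m=\lambda^n$ and $\lambda(\lambda/\Gamma)^{2/\epsilon}\le\alpha\le\lambda$. Define
\[
\Phi_j(x,y)=\begin{cases}
\big(\Gamma x,\ (\delta-x)y\big), & j=0,\\
\big(\Gamma x,\ by/\Gamma\big), & 0<j<i,\\
\big(\Gamma x,\ by/\Gamma+\tG^ix^2/2\big), & j=i,\\
\big(\alpha x,\ by/\alpha\big), & i<j<n,\\
\big(x+\Lambda^ny,\ \eta y\big), & j=n.
\end{cases}
\]
Condition \eqref{eq:H2} holds with $L$ depending only on $\mathfrak C$ and $\epsilon$.

For $1\le j\le n$, the matrix $M_j$ is diagonal. Its first entry lies in $[\lambda^j,\Gamma^j]$, and its determinant is $b^j(\gamma/\beta)^n\le(\gamma\lambda^2)^j$. Hence the first entry is $\sigma_j$, and $C_j\le\gamma^j\le c^j$. Also
\[
M_{n+1}=\lambda^n\begin{pmatrix}1&(\Lambda\gamma)^n\\0&\eta\gamma^n\end{pmatrix},
\]
so that $\lambda^n\le\sigma_{n+1}\le2\lambda^n$ and $C_{n+1}\le\eta\gamma^n\le c^{n+1}$. The point is therefore $r$-admissible up to time $k$, with $B=1$ and with $L$ independent of $i$.

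\subsubsection{The derivative along the horizontal axis}
The maps $\Phi_j$ with $j<i$ preserve the horizontal axis and have diagonal derivative on it. Thus $P^{(i)}(x,0)$ is constant near $x=0$.

The lower left entry of $M_{i+1}(x,0)$ is $(\tG\Gamma^2)^ix$. The next $m$ steps multiply it by $(b/\alpha)^m=b^m\Gamma^{i+1}\lambda^{-n}$. Therefore
\[
M_n(x,0)=\lambda^n\begin{pmatrix}1&0\\ \Lambda^{-n}Rx&\gamma^n(1-x/\delta)\end{pmatrix},
\qquad\text{where}\quad R=\frac{\Gamma\Lambda}{\lambda^2}(\Lambda\beta)^m\kappa^i .
\]
Put $u=Rx$ and $\varsigma=\eta\Lambda^{-n}\le\eta$. Applying the final shear, we get
\[
M_k(x,0)=\lambda^n\begin{pmatrix}1+u&\vartheta(u)\\ \varsigma u&\varsigma\vartheta(u)\end{pmatrix},
\qquad \vartheta(u)=\vartheta_0-\vartheta_1u,
\]
where
\[
\vartheta_0=(\Lambda\gamma)^n\quand\vartheta_1=\frac{\vartheta_0}{\delta R}=\Big(\frac{\Lambda\beta}\kappa\Big)^i .
\]
By \eqref{eq:small}, the sum $\Theta=\vartheta_0+\vartheta_1$ tends to $0$ as $i\to\infty$.

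The matrix $S=\lambda^{-2n}M_k(x,0)^TM_k(x,0)$ has entries
\[
S_{11}=(1+u)^2+\varsigma^2u^2,\qquad S_{12}=\vartheta\,(1+u+\varsigma^2u),\qquad S_{22}=\vartheta^2(1+\varsigma^2).
\]
For small $\eta$ and $\Theta$, formula \eqref{eq:offdiag} shows that the off-diagonal entry $p(u)$ of $P^{(k)}$ extends holomorphically to the disc $|u|\le1/2$. There it satisfies
\[
p(u)=\frac{\vartheta(u)}{1+u}+O\big(\Theta(\eta^2+\Theta^2)\big)=\frac\Theta{1+u}-\vartheta_1+O\big(\Theta(\eta^2+\Theta^2)\big),
\]
with absolute implied constants. By Cauchy's estimate, $|p^{(r)}(0)|\ge\Theta/2$ if $\eta$ is small in terms of $r$ and $i$ is large.

Returning to the variable $x$, we find that both $\|D^rP^{(k)}\|$ and $\|D^rP^{(k)}-D^rP^{(i)}\|$ are at least
\[
\tfrac12\Theta R^r\ge e^{-K_*(m+1)}\Big((\Lambda\gamma\kappa^r)^i+(\Lambda\beta\kappa^{r-1})^i\Big)\ge e^{-K_*(m+1)}\rho_r^{\,i},
\]
where $K_*$ depends only on $\mathfrak C$ and $r$. Choose $\epsilon$ so that $e^{-K_*\epsilon}\rho_r>\rho$. Then the right side exceeds $\rho^i$ for all large $i$, which proves (a) and (b). \qed

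\subsection{Proof of Proposition \ref{prop:counter}}
At the origin $D\Phi=\diag(4,2)$ and $\|D^2\Phi\|=1$. In \cite[Definition 2.3]{LVW}, take
\[
\lambda=4,\quad\Gamma=5,\quad\tG=\tilde c=1,\quad b=8,\quad c=\tfrac12,\quad B=\tfrac32,\quad C=\widetilde B=\tfrac12,\quad D=1 .
\]
The growth bounds hold for all times, and the one-step co-eccentricity is $1/2$. Moreover $b<\lambda^2<\Gamma^2$ and $c<\lambda^3/\Gamma^3=64/125<\lambda^2/\Gamma^2<1$. Thus both (I) and (II) hold.

On the other hand, $\Phi^k(x,y)=\big(x\prod_{j<k}(4+2^jy),\,2^ky\big)$, so
\[
D\Phi^k(x,0)=\begin{pmatrix}4^k&4^{k-1}(2^k-1)x\\0&2^k\end{pmatrix}.
\]
By \eqref{eq:offdiag},
\[
|\partial_xe^{(k)}(0)|=|\partial_xp(0)|=\frac{4^{2k-1}(2^k-1)}{16^k-4^k}=\frac{4^{k-1}}{2^k+1},
\]
as claimed. \qed

\end{document}
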